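\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{sit}[Theorem]{}
\numberwithin{equation}{section}

\newcommand{\Proj}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}

\begin{document}

\title[Symmetric products as hyperbolic hypersurfaces]
{Symmetric products of curves and varieties finite over
abelian varieties as hyperbolic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


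\begin{abstract}
Let $X$ be a Kobayashi hyperbolic projective $n$-fold with a finite
morphism to an abelian variety. We prove that, for every projective
embedding of $X$, its general projection to $\Proj^{n+1}$ is
hyperbolic. In particular, a general projection of a symmetric product
$C(n)$ of a curve is hyperbolic exactly when $C(n)$ is. For a curve with
general moduli and $n\ge2$ this means $g\ge 2n-1$. We also treat
projections of arbitrary smooth hyperbolic threefolds.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $X\subseteq\Proj^m$ be a complex projective variety of dimension
$n\ge1$, where $m\ge n+2$. The projection $\pi$ from a general linear
subspace $\Pi$ of codimension $n+2$ maps $X$ finitely and birationally
onto a hypersurface $X'\subseteq\Proj^{n+1}$ of the same degree.

A projective variety is Kobayashi hyperbolic ({\it hyperbolic}, for
short) if and only if it carries no {\it entire curve}, that is, no
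non-constant holomorphic map from $\C$ \cite{br}. So if $X'$ is
hyperbolic, then $X$ is. The converse is the problem: an entire curve in
the singular locus of $X'$ need not lift to $X$, and a variety with
hyperbolic normalization need not be hyperbolic \cite{kz}. We prove the
following.

\begin{Theorem}\label{main}
Let $X$ be a hyperbolic projective variety of dimension $n$, possibly
singular, which admits a finite morphism to an abelian variety. Then for
every embedding $X\subseteq\Proj^m$, and for all centres $\Pi$ in a dense
Zariski open subset of the Grassmannian, the hypersurface
$X'\subseteq\Proj^{n+1}$ is hyperbolic.
\end{Theorem}

The finite morphism is not required to be surjective. The theorem
applies to all hyperbolic subvarieties of abelian varieties, for instance
to products of curves of genus at least $2$. For symmetric products it
gives a complete answer.

\begin{Corollary}\label{sym}
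Let $C$ be a smooth projective curve of genus $g$, let $n\ge2$, and fix
any projective embedding of $C(n)$. The following are equivalent:

\noindent $(i)$ a general projection of $C(n)$ to $\Proj^{n+1}$ is
hyperbolic;

\noindent $(ii)$ $C(n)$ is hyperbolic;

\noindent $(iii)$ $C$ has no $g^1_n$, and the image $W_n$ of $C(n)$ in
$J(C)$ contains no translate of a non-zero abelian subvariety.

\noindent If $C$ has general moduli, they hold if and only if
$g\ge 2n-1$.
\end{Corollary}

Shiffman and Zaidenberg \cite{sz} introduced this construction for
cartesian and symmetric squares of curves. Ciliberto and Zaidenberg
\cite{cz} proved $(i)$ for $n=3$ when $g\ge7$, $C$ has no $g^1_3$ and
$J(C)$ is simple, and also for one particular embedding when $C$ is a
general plane quintic. Corollary \ref{sym} adds the missing genera $5$
and $6$ with arbitrary embeddings, removes the simplicity assumption, and
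holds in every dimension.

We make no claim about low degrees. General hypersurfaces of large degree
are hyperbolic \cite{siu2,bro}, and Guo, Hou and Xie \cite{ghx} have
recently obtained the sharp degree bound for almost every hypersurface in
large dimension. Those results concern generic equations, and do not
apply to the very singular hypersurfaces $X'$.

One would like to have Theorem \ref{main} for every hyperbolic $X$. Call
a projective variety {\it Lang hyperbolic} if all its subvarieties,
including itself, are of general type. Conjecturally this is equivalent
to hyperbolicity. For this notion we can do without abelian varieties.

\begin{Theorem}\label{lang}
Let $X\subseteq\Proj^m$ be smooth and Lang hyperbolic. Assume that
$\Omega_X(1)$ is ample, or that $n=3$. Then $X'$ is Lang hyperbolic for a
very general centre $\Pi$.
\end{Theorem}

The bundle $\Omega_X(1)$ is ample, for example, in every embedding of a
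manifold with nef cotangent bundle. In dimension $3$ we can combine
Theorem \ref{lang} with two recent preprints, on the canonical bundle of
hyperbolic manifolds \cite{oai} and on entire curves in surfaces of
general type \cite{surf}. They are used only in the following corollary.

\begin{Corollary}\label{three}
Granting the main theorems of \cite{oai} and \cite{surf}, a very general
projection to $\Proj^4$ of any smooth hyperbolic projective threefold, in
any embedding, is hyperbolic.
\end{Corollary}

For $n\ge4$ we do not know whether the same holds for every smooth
hyperbolic $X$.

Here is the plan. In \S\ref{s1} we show that the secant lines of $X$
through any point depend on at most one parameter. This controls linear
dependence among points of $X$ in an arbitrary embedding. The main step
is \S\ref{s2}. There we take a subvariety of the $k$-tuple point locus of
$\pi$ and specialize $\Pi$ so that the $k$ points fall into the centre one
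after another, until a single moving point is left. In \S\ref{s3} we
deduce that the subvarieties of $X'$ are of general type and of maximal
Albanese dimension, and we conclude by a theorem of Yamanoi. Arbitrary
threefolds are treated in \S\ref{s4}.

The idea of adding up the points of a fibre of $\pi$ in the abelian
variety comes from \cite{cz}. Degenerating a general projection to one
whose centre meets the variety is a classical device; see \cite{cr} for
its use on double point schemes.

\section{First part of the proof: secant lines through a point}\label{s1}

\begin{sit}\label{conv}
Varieties are reduced and irreducible. {\it General} means outside a
proper Zariski closed subset, and {\it very general} means outside a
countable union of such subsets. A variety is of general type if a smooth
projective model of it is. We write $X(k)$ for the $k$-th symmetric
product of $X$, and $\langle\,\cdot\,\rangle$ for the linear span.

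Let $G$ be the Grassmannian of linear subspaces $\Pi\subseteq\Proj^m$ of
codimension $n+2$, and put $\gamma:=\dim G$. If $\Pi\cap X=\emptyset$, we
denote by $Z_k(\Pi)\subseteq X^k$ the set of $k$-tuples of pairwise
distinct points with the same image under $\pi$.

We say that $X\subseteq\Proj^m$ satisfies {\it condition} (S) if there is
a finite morphism $\alpha$ from $X$ to some variety such that, for every
point $q\in\Proj^m$,
\begin{equation}\label{S}
\dim\,\{(x,y)\in X^2:\ \alpha(x)\ne\alpha(y),\ \
q\in\langle x,y\rangle\setminus\{x,y\}\}\le1 .
\end{equation}
\end{sit}

The next statement is in the spirit of the Fulton--Hansen theorem
\cite{fh}: a large family of secant lines must contain many tangent
lines.

\begin{Proposition}\label{secant}
Condition {\rm (S)} holds in each of the following cases:

\noindent $(a)$ there is a finite morphism $\alpha:X\to A$ to an abelian
variety;

\noindent $(b)$ $X$ is smooth and $\Omega_X(1)$ is ample.
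\end{Proposition}

\begin{proof}
In case $(b)$ take $\alpha={\rm id}_X$. Suppose that the set in (\ref{S})
contains a surface. Choose a smooth projective model $S$ of it on which
the points $x,y$ and the line $\ell=\langle x,y\rangle$ are given by
morphisms. Put $L_1:=x^*\cO(1)$ and $L_2:=y^*\cO(1)$. Then $L_1+L_2$ is
nef and big.

The lines $\ell$ define a rank $2$ subbundle of $\cO_S^{m+1}$, whose
determinant we denote by $-H$. The points $x$, $y$, $q$ define three
generically distinct line subbundles of it, of classes $-L_1$, $-L_2$,
$0$. Their pairwise exterior products give effective divisors
$$R\sim L_1+L_2-H,\qquad R_1\sim L_1-H,\qquad R_2\sim L_2-H ,$$
where the support of $R$ is the locus $x=y$. Hence
$$2R\sim L_1+L_2+R_1+R_2 ,$$
and $R$ is big. In particular $R\neq0$, and $N\cdot R>0$ for every nef
divisor $N$ on $S$ which is not numerically trivial.

In case $(a)$ the morphism $\alpha\circ x-\alpha\circ y:S\to A$ vanishes
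on $R$, but not identically. The pull-back $N$ of an ample divisor on $A$
is therefore nef and not numerically trivial, while $N\cdot R=0$. This is
a contradiction.

In case $(b)$ we take $N=L_1+L_2$ and find that $x(R)$ contains a curve
$\Gamma$. At a point of $R$ the line $\ell$ is tangent to $X$ at $x$, and
it passes through $q$. A vector representing $q$ gives a section of
$T_{\Proj^m}(-1)$ which vanishes only at $q$. Its restriction to $\Gamma$
is thus a non-zero section of $T_X(-1)|_\Gamma$. This contradicts the
ampleness of the dual bundle.
\end{proof}

Let $U_k\subseteq X^k$ be the open set of linearly independent
$k$-tuples. Let $N_k\subseteq U_k$ be the constructible set of those
$\xi$ for which $\langle\xi\rangle$ contains a point of $X$ other than
the $k$ points of $\xi$.

\begin{Lemma}\label{span}
If {\rm (S)} holds, then $\dim N_k\le(k-1)(n+1)$.
\end{Lemma}

\begin{proof}
As $N_1=\emptyset$, let $k\ge2$. The tuples with
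$\alpha(x_i)=\alpha(x_j)$ for some $i\ne j$ form a set of dimension at
most $(k-1)n$, and we discard them.

Let $\xi=(x_1,\dots,x_k)$ be one of the remaining tuples in $N_k$, and
let $z\in\langle\xi\rangle\cap X$ be an additional point. At least two
coordinates of $z$ in the frame $x_1,\dots,x_k$ are non-zero. So there is
an index $i$ such that the $i$-th coordinate is non-zero and
$\alpha(z)\ne\alpha(x_i)$. Let $\Lambda\simeq\Proj^{k-2}$ be the span of
the $x_j$ with $j\ne i$. Neither $x_i$ nor $z$ lies on $\Lambda$, and the
line $\langle x_i,z\rangle$ meets $\Lambda$ at a point $q$.

The points $x_j$, $j\neq i$, depend on $(k-1)n$ parameters. Then $q$
depends on at most $k-2$ parameters, and by (\ref{S}) the pair $(x_i,z)$
depends on at most one more. The sum is $(k-1)(n+1)$.
\end{proof}

\begin{sit}\label{inc}
We shall need centres which meet $X$. For $r\ge1$, $t\ge0$ and $k=r+t$ we
write a point of $U_k$ as $\xi=(x_1,\dots,x_r,p_1,\dots,p_t)$, and we put
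$$\cZ_{r,t}:=\{(\xi,\Pi)\in U_k\times G:\ p_1,\dots,p_t\in\Pi,\ \
\dim(\Pi\cap\langle\xi\rangle)\ge k-2\}.$$
This set is closed in $U_k\times G$. The last condition says that those
$x_i$ which are not in $\Pi$ all have the same projection from $\Pi$.

For given $\xi$, the centre $\Pi$ must contain a hyperplane of
$\langle\xi\rangle$ through $p_1,\dots,p_t$. These hyperplanes form a
$\Proj^{r-1}$, and each of them imposes $(k-1)(n+2)$ conditions on $\Pi$.
Hence the fibres of $\cZ_{r,t}\to U_k$ have dimension at most
\begin{equation}\label{fibre}
\gamma-(k-1)(n+2)+r-1=\gamma-t-(k-1)(n+1).
\end{equation}
\end{sit}

\begin{Corollary}\label{indep}
If {\rm (S)} holds and $\Pi$ is general, then all but finitely many
fibres of $\pi:X\to X'$ are linearly independent sets.
\end{Corollary}

\begin{proof}
A maximal independent subset of a dependent fibre gives a point
$(\xi,\Pi)\in\cZ_{k,0}$ with $\xi\in N_k$, for some $k\le m+1$. By Lemma
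\ref{span} and (\ref{fibre}), these points form a constructible set of
dimension at most $\gamma$.
\end{proof}

\section{Second part of the proof: moving the centre onto the
variety}\label{s2}

\begin{sit}\label{stable}
Let $\cC$ be a class of closed subvarieties of positive dimension of the
powers $X^r$, $r\ge1$. We call $\cC$ {\it stable} if it has the following
two properties.

\smallskip
\noindent $(1)$ It is invariant under permutations of the factors, and
$\Sigma\times\{p\}\in\cC$ with $p\in X$ implies $\Sigma\in\cC$.

\smallskip
\noindent $(2)$ If a point of the Hilbert scheme of $X^r$ lies in the
Zariski closure of the set of members of $\cC$, then every irreducible
component of the support of the corresponding subscheme belongs to $\cC$.
\end{sit}

The aim of this section is the following result.

\begin{Proposition}\label{spec}
Assume {\rm (S)}, and let $\cC$ be a stable class which contains no
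subvariety of $X=X^1$. If $\Pi$ is very general, then no member of $\cC$
has its general point in $Z_k(\Pi)$, for any $k\ge1$.
\end{Proposition}

We prepare the proof with three lemmas.

\begin{sit}\label{large}
Call a closed subvariety $\cW\subseteq\cZ_{r,t}$ {\it large} if
$$\dim\cW\ge\gamma-t+1 .$$
Its image $W\subseteq U_k$ is closed, since $G$ is complete. By
(\ref{fibre}),
\begin{equation}\label{dimW}
\dim W\ge(k-1)(n+1)+1 .
\end{equation}
As $\dim W\le kn$, large subvarieties exist only for $k=r+t\le n$. We
write $\overline{\cW}$ for the closure of $\cW$ in $X^k\times G$.
\end{sit}

\begin{Lemma}\label{base}
Assume {\rm (S)}, and let $\cW\subseteq\cZ_{r,t}$ be large.

\noindent $(i)$ Suppose that, for general $(\xi,\Pi)\in\cW$, the set
$\Pi\cap X$ contains a point which is not one of the points of $\xi$.
Then there is a large $\cW^+\subseteq\cZ_{r,t+1}$ which dominates $\cW$,
and whose closure is an irreducible component of
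$$\cT:=\{(\xi,z,\Pi):\ (\xi,\Pi)\in\overline{\cW},\ z\in\Pi\cap X\}.$$

\noindent $(ii)$ For general $(\xi,\Pi)\in\cW$ the set $\Pi\cap X$ is
finite.
\end{Lemma}

\begin{proof}
$(i)$ By (\ref{dimW}) and Lemma \ref{span}, a general $\xi\in W$ is not
in $N_k$. So the additional point $z$ lies outside $\langle\xi\rangle$.
Thus the open subset $\cT\cap(U_{k+1}\times G)$ of $\cT$ dominates $\cW$.
It is a closed subset of $\cZ_{r,t+1}$. Any of its components which
dominates $\cW$ has dimension at least $\dim\cW$, hence is large.

$(ii)$ We use descending induction on $t$, which is possible since
$r+t\le n$. If the hypothesis of $(i)$ fails, then in general $\Pi\cap X$
has at most $k$ points. If it holds, we apply the induction hypothesis to
$\cW^+$.
\end{proof}

The next lemma shows that one of the points $x_i$ can be made to fall
into the centre at the cost of a single parameter, while $\xi$ stays
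linearly independent.

\begin{Lemma}\label{push}
Let $\cW\subseteq\cZ_{r,t}$ be large, with $r\ge2$, and suppose that
$x_1,x_2\notin\Pi$ at its general point. Then there are $i\in\{1,2\}$ and
a closed subvariety $\cD\subseteq\cW$ of codimension one on which
$x_i\in\Pi$.
\end{Lemma}

\begin{proof}
The pairs $(\xi,\Pi)\in U_k\times G$ with $\langle\xi\rangle\subseteq\Pi$
form a set of dimension at most
$$kn+\gamma-k(n+2)=\gamma-2k\le\dim\cW-2 .$$
Let $\cW^0$ be the complement of this set in $\cW$, and let $L_i$ be the
pull-back of $\cO_X(1)$ by $x_i$. Write $\hat\Pi\subseteq\C^{m+1}$ for
the vector subspace over $\Pi$. At a point of $\cW^0$ the vectors
representing $x_1,\dots,x_r$ span a line in $\C^{m+1}/\hat\Pi$. These
lines form a line bundle ${\mathcal N}$ on $\cW^0$, and the natural map
$$\lambda_i:L_i^{-1}\to{\mathcal N}$$
vanishes exactly where $x_i\in\Pi$. It is enough to show that $\lambda_1$
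or $\lambda_2$ has a zero.

Suppose not. Then $L_1\cong L_2$ on $\cW^0$. The complement of $\cW^0$
has codimension at least $2$, so $L_1\cong L_2$ on the normalization
$\cW^\nu$ of $\cW$.

Take a point of $W$ and fix all its coordinates except $x_1$. The fixed
points span a linear space $\Lambda\simeq\Proj^{k-2}$. The points $x_1$
which complete them to a point of $W$ form a closed subset $F$ of
$X\setminus\Lambda$, and $\dim F\ge k$ by (\ref{dimW}). A general linear
subspace of codimension $k-1$ misses $\Lambda$ and meets the closure of
$F$ in positive dimension. Therefore $F$ contains a complete curve. Since
$\cW^\nu\to W$ is projective and surjective, this curve is the image of a
complete curve in $\cW^\nu$. On the latter $x_1$ moves and $x_2$ is
constant, so $\deg L_1>0=\deg L_2$. This is a contradiction.
\end{proof}

\begin{sit}\label{cover}
Let $\cC$ be stable, and let $P$ be a projective variety. We say that a
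locally closed subvariety $\cW\subseteq X^r\times P$ is {\it
$\cC$-covered} if its very general point lies on a subvariety
$\Sigma\times\{b\}\subseteq\overline{\cW}$ with $\Sigma\in\cC$ and
$b\in P$.

Such varieties arise as follows. Take any set of pairs $(\Sigma,b)$,
where $\Sigma\subseteq X^r$ is in $\cC$ and $b\in P$. Its Zariski closure
in ${\rm Hilb}(X^r)\times P$ has countably many irreducible components,
and these are projective. Let $B$ be one of them, and let $\cS\to B$ be
the universal family. This family is flat and has irreducible fibres over
a dense set, so $\cS$ is irreducible. All components of all fibres have
the same dimension $e\ge1$, and they belong to $\cC$ by
\ref{stable}$(2)$. The image of $\cS$ in $X^r\times P$ is closed and
$\cC$-covered. Those of the given $\Sigma\times\{b\}$ which are
parametrized by $B$ form a dense subset of it.
\end{sit}

\begin{Lemma}\label{div}
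Let $\cW\subseteq X^r\times P$ be $\cC$-covered, and let
$\cD\subseteq\cW$ be a subvariety of codimension one which does not
dominate the image of $\cW$ in $P$. Then $\cD$ is $\cC$-covered.
\end{Lemma}

\begin{proof}
We may assume that $\cW$ and $\cD$ are closed. By countability, there is
a family $\cS\to B$ as in \ref{cover} whose image is $\cW$. Near its
general point, $\cD$ is the zero set of a single function on $\cW$. Hence
there is a closed subvariety $\cS'\subseteq\cS$ of codimension one which
maps onto $\cD$. By the assumption on $\cD$, the map $\cS'\to B$ is not
surjective. So every component of a non-empty fibre of this map has
dimension at least $e$. It is then a component of a fibre of $\cS\to B$,
and belongs to $\cC$.
\end{proof}

\noindent{\it Proof of Proposition \ref{spec}.}
We regard $\cZ_{r,t}$ as a subset of $X^r\times P$ with $P=X^t\times G$.
Thus the points $p_j$ and the centre $\Pi$ are constant along the
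covering subvarieties.

Suppose that the statement fails. We may disregard the centres for which
Corollary \ref{indep} fails. For the other centres, a member of $\cC$
with general point in $Z_k(\Pi)$ meets $U_k$. Apply \ref{cover} to the
set of all such pairs $(\Sigma,\Pi)$. For some $k$ we obtain a family
whose base dominates $G$. Its image in $X^k\times G$ has dimension at
least $\gamma+1$. Intersecting with $U_k\times G$, we get a large
$\cC$-covered subvariety of $\cZ_{k,0}$.

Among all large $\cC$-covered subvarieties $\cW\subseteq\cZ_{r,t}$,
choose one with $r$ minimal and, for this $r$, with $t$ maximal. This is
possible since $r+t\le n$. As $\cC$ contains no subvariety of $X$, we
have $r\ge2$.

\smallskip
\noindent{\it Step 1. There is no $\cC$-covered closed subvariety
$\cV\subseteq\cZ_{r,t}$ of dimension at least $\gamma-t$ on which some
$x_i$ lies in $\Pi$.}

Given such a $\cV$, rename $x_i$ as $p_{t+1}$. Then $\cV$ becomes a large
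subvariety of $\cZ_{r-1,t+1}$. By Lemma \ref{base}$(ii)$, the set
$\Pi\cap X$ is finite at its general point. Along a covering subvariety
through such a point, $x_i$ stays in this finite set, and so it is
constant. By \ref{stable}$(1)$, $\cV$ is $\cC$-covered also as a
subvariety of $\cZ_{r-1,t+1}$. This contradicts the minimality of $r$.

In particular, no $x_i$ lies in $\Pi$ at the general point of $\cW$.

\smallskip
\noindent{\it Step 2. At the general point of $\cW$ one has
$\Pi\cap X=\{p_1,\dots,p_t\}$.}

Otherwise Lemma \ref{base}$(i)$ applies, by Step 1, and gives a large
$\cW^+\subseteq\cZ_{r,t+1}$. Let $(x,p,z,\Pi)$ be a very general point of
$\cW^+$. Then $(x,p,\Pi)$ lies on some
$\Sigma\times\{(p,\Pi)\}\subseteq\overline{\cW}$ with $\Sigma\in\cC$. The
irreducible set $\Sigma\times\{(p,z,\Pi)\}$ is contained in $\cT$. It
passes through our point, which lies on only one component of $\cT$, so
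it is contained in the closure of $\cW^+$. Thus $\cW^+$ is $\cC$-covered,
against the maximality of $t$.

\smallskip
\noindent{\it Step 3.} Lemma \ref{push} gives a subvariety
$\cD\subseteq\cW$ of codimension one on which some $x_i$ lies in $\Pi$.
Since $\cD\subseteq U_k\times G$, this $x_i$ is a point of $\Pi\cap X$
different from $p_1,\dots,p_t$. By Step 2, $\cD$ does not dominate the
image of $\cW$ in $P$. By Lemma \ref{div} it is $\cC$-covered. But
$\dim\cD\ge\gamma-t$, which contradicts Step 1. \qed

\section{Third part of the proof: hyperbolicity of the multiple
loci}\label{s3}

We now apply Proposition \ref{spec} to two classes. The first application
is immediate.

\begin{Proposition}\label{sum}
Let $\alpha:X\to A$ be a finite morphism to an abelian variety. If $\Pi$
is very general, then for every $k\ge1$ the map
$$\sigma_k:X^k\to A,\qquad
(x_1,\dots,x_k)\longmapsto\alpha(x_1)+\dots+\alpha(x_k),$$
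has finite fibres on $Z_k(\Pi)$.
\end{Proposition}

\begin{proof}
Let $\cC$ consist of the subvarieties $\Sigma\subseteq X^r$ of positive
dimension on which $\sigma_r$ is constant. Property \ref{stable}$(1)$ is
clear. Property $(2)$ holds since, $A$ being complete, the subschemes
contained in some fibre of $\sigma_r$ form a closed subset of the Hilbert
scheme. As $\alpha$ is finite, $\cC$ contains no subvariety of $X$. Now
use Propositions \ref{secant} and \ref{spec}.
\end{proof}

The second application is the following. Together with Proposition
\ref{secant}$(b)$, it proves Theorem \ref{lang} when $\Omega_X(1)$ is
ample.

\begin{Proposition}\label{gt}
If $X$ is Lang hyperbolic and satisfies {\rm (S)}, then $X'$ is Lang
hyperbolic for very general $\Pi$.
\end{Proposition}

\begin{sit}\label{pluri}
We recall a theorem on plurigenera. Consider a projective morphism with
connected fibres from a smooth variety onto a smooth curve. Then all
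smooth fibres have the same plurigenera, and these bound from above the
plurigenera of a resolution of any component of any fibre (Siu
\cite{siu1}, Takayama \cite{ta}).

Let $\cC_0$ be the class of subvarieties $\Sigma\subseteq X^r$ of
positive dimension whose image in $X(r)$ is not of general type.
\end{sit}

\begin{Lemma}\label{c0}
The class $\cC_0$ is stable.
\end{Lemma}

\begin{proof}
Property $(1)$ holds since adding a fixed point is an injective morphism
$X(r-1)\to X(r)$.

For $(2)$, let $B$ be a component of the closure of $\cC_0$ in the
Hilbert scheme, with universal family $\cS\to B$. Let $\Sigma_0$ be a
component of the fibre over a point $b_0$. Over a dense open set
$B^0\subseteq B$, the images of the fibres in $X(r)$ are irreducible and
admit a simultaneous resolution. Some of them are not of general type, so
by \ref{pluri} none of them is.

Choose a smooth curve $\Delta$ and a morphism $\Delta\to B$ whose image
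contains $b_0$ and meets $B^0$. By flatness, $\cS\times_B\Delta$ is
irreducible. Let $\cY$ be a resolution of its image in
$X(r)\times\Delta$. The general fibre of $\cY\to\Delta$ is irreducible
and not of general type. By \ref{pluri}, no component of any fibre is of
general type. One such component maps generically finitely onto the image
of $\Sigma_0$ in $X(r)$. Hence this image is not of general type.
\end{proof}

\begin{sit}\label{lift}
Let $Y\subseteq X'$ be a subvariety of positive dimension, and let $k$ be
the number of points of $X$ over its general point. Over a dense open
subset of $Y$, the reduced preimage of $Y$ is finite and \'etale of
degree $k$. So $y\mapsto\pi^{-1}(y)$ is a rational map
$Y\dashrightarrow X(k)$, birational onto its image. Therefore $Y$ is
birational to the image in $X(k)$ of a subvariety $\Sigma\subseteq X^k$
whose general point lies in $Z_k(\Pi)$.
\end{sit}

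\noindent{\it Proof of Proposition \ref{gt}.}
By assumption $\cC_0$ contains no subvariety of $X$. By Lemma \ref{c0}
and Proposition \ref{spec}, for very general $\Pi$ none of the varieties
$\Sigma$ in \ref{lift} belongs to $\cC_0$. \qed

\begin{sit}\label{facts}
To pass to entire curves, and from very general to general centres, we
use three known theorems.

\smallskip
\noindent $(a)$ (Kawamata \cite[Thm. 13]{ka}) A normal projective variety
with a finite morphism to an abelian variety has a finite \'etale cover
which is the product of an abelian variety and a variety of general type.
Either factor may be a point.

\smallskip
\noindent $(b)$ (Koll\'ar \cite{ko}) Let $M\to T$ be a surjective
morphism with connected fibres between smooth projective varieties. If
$T$ and the very general fibre are of general type, then so is $M$.

\smallskip
\noindent $(c)$ (Yamanoi \cite{ya}) Let $M$ be a smooth projective
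variety of general type with a morphism to an abelian variety which is
generically finite onto its image. Then all entire curves in $M$ lie in
one proper Zariski closed subset.
\end{sit}

\noindent{\it Proof of Theorem \ref{main}.}
Let $\alpha:X\to A$ be the finite morphism. Since $X$ is hyperbolic,
\ref{facts}$(a)$ applied to the normalizations of its subvarieties shows
that $X$ is Lang hyperbolic. So Propositions \ref{sum} and \ref{gt} both
apply.

Let $G^0\subseteq G$ be the open set of centres disjoint from $X$, and
let ${\mathcal X}'\to G^0$ be the family of the hypersurfaces $X'$. It is
the image of $X\times G^0$ under a finite morphism to a
$\Proj^{n+1}$-bundle over $G^0$.

Suppose that $X'$ is not hyperbolic for a Zariski dense set of centres.
Take the Zariski closure in ${\mathcal X}'$ of the union of all entire
curves in the fibres. It has an irreducible component $\cY$ which
dominates $G^0$, and the entire curves contained in the fibres of
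$\cY\to G^0$ are Zariski dense in $\cY$.

Let $k$ be the number of points of $X\times G^0$ over a general point of
$\cY$. As in \ref{lift}, we get a rational map
$$\tau:\cY\dashrightarrow A,\qquad
(y,\Pi)\longmapsto\sum_{x\in\pi^{-1}(y)}\alpha(x),$$
where the $k$ points are counted without multiplicities. By Proposition
\ref{sum}, the induced map $\cY\dashrightarrow A\times G$ is generically
finite onto its image.

Next we replace $G$ by a base of general type. Fix a curve $C_0$ of genus
$2$ and a dominant rational map $C_0^\gamma\dashrightarrow G$; it exists
because $G$ is rational. Choose a finite extension of $\C(G)$ which
contains $\C(C_0^\gamma)$ and the algebraic closure of $\C(G)$ in
$\C(\cY)$. Let $T$ be a smooth projective model of this extension on
which the maps to $G$ and to $C_0^\gamma$ are morphisms. Then $T$ is of
general type. Moreover $\cY\times_GT$ has a component $\cY_T$ which
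dominates $\cY$ and $T$ and has irreducible general fibres over $T$.

Let $M$ be a smooth projective compactification of a resolution of
$\cY_T$, chosen so that $M\to T$ is a morphism. Its very general fibre is
birational to a subvariety of a very general $X'$. By Proposition
\ref{gt} and \ref{facts}$(b)$, $M$ is of general type. The map $\tau$ and
the morphism $T\to C_0^\gamma$ give a rational map
$M\dashrightarrow A\times J(C_0)^\gamma$, generically finite onto its
image. It is a morphism since $M$ is smooth. By \ref{facts}$(c)$, the
entire curves of $M$ lie in a proper closed subset.

We can therefore choose a dense open set $O\subseteq\cY_T$ which meets no
other component of $\cY\times_GT$, over which the resolution is an
isomorphism, and whose copy in $M$ meets no entire curve of $M$. The
image of $O$ contains a dense open subset of $\cY$. So there are an
entire curve $f$ in the fibre of $\cY$ over some $\Pi$, and a point
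$b\in T$ over $\Pi$, such that the entire curve $(f,b)$ in
$\cY\times_GT$ meets $O$. Its Zariski closure is irreducible, so it lies
in $\cY_T$. It then lifts to an entire curve in $M$ which meets $O$. This
contradiction proves the theorem. \qed

\medskip
\noindent{\it Proof of Corollary \ref{sym}.}
The projection is finite, so $(i)$ implies $(ii)$. The fibres of the
Abel--Jacobi map $C(n)\to J(C)$ are projective spaces. If $(ii)$ holds
they are points, so this map is finite and Theorem \ref{main} gives
$(i)$. The equivalence of $(ii)$ and $(iii)$, and the bound for curves
with general moduli, are in \cite[Prop. 3.2 and Cor. 3.3]{sz}. \qed

\section{On projections of arbitrary hyperbolic threefolds}\label{s4}

In this section we do not assume (S), and we prove Theorem \ref{lang} for
$n=3$. The new difficulty is that $\pi$ may have a one-parameter family
of fibres consisting of three collinear points. We reduce this case to a
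statement about pairs of points.

Let $\cC_1\subseteq\cC_0$ be the stable class of curves in the $X^r$
whose image in $X(r)$ has geometric genus at most $1$. When $\Omega_X$ is
ample, the following lemma is a consequence of a theorem of Cadorel,
Campana and Rousseau \cite{ccr}.

\begin{Lemma}\label{double}
If $X$ is Lang hyperbolic of dimension $n$, then no subvariety
$W\subseteq X^2$ of dimension at least $n+2$ is $\cC_1$-covered.
\end{Lemma}

\begin{proof}
Suppose that a family of curves of $\cC_1$, with base $B$, covers $W$.
Let $\iota$ be the involution of $X^2$ which exchanges the factors. Since
$X$ contains no curve of geometric genus $\le1$, a curve of $\cC_1$ is
not birational to its image in $X(2)$. So $\iota$ preserves each such
curve and acts non-trivially on it. Let $X_1$ be a resolution of the
common image of $W$ under the two projections, and put $d:=\dim X_1$.
Then $X_1$ is of general type and $2d\ge\dim W\ge d+2$.

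Replace $B$ by a general complete intersection of dimension $d+1$ in it,
normalize the total space, and shrink $B$. We obtain a smooth projective
family of curves $\cY\to B$ over a smooth base, with a fibrewise
involution $\iota$ and a dominant morphism $x:\cY\to X_1$. Here
$\dim\cY=d+2$, and $(x,x\circ\iota)$ is generically finite onto its
image. We may assume that the quotient $\cE:=\cY/\iota$ is smooth over
$B$. Its fibres have genus at most $1$. Let $\rho:\cY\to\cE$ be the
quotient map.

Through the isomorphism $\Omega^d_\cE\cong\bigwedge^2T_\cE\otimes K_\cE$,
the exterior product of bivectors defines a symmetric product
$(\theta,\theta')\mapsto\theta\cdot\theta'$ on $d$-forms, with values in
$$\cF:={\textstyle\bigwedge^4}T_\cE\otimes K_\cE^{2}\cong
\Omega^{d-2}_\cE\otimes K_\cE .$$
Away from the fixed points of $\iota$ we have
$\Omega_\cY=\rho^*\Omega_\cE$, and we define
$$\mu:x^*K_{X_1}\otimes\iota^*x^*K_{X_1}\to\rho^*\cF,\qquad
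\omega\otimes\omega'\longmapsto x^*\omega\cdot\iota^*x^*\omega' .$$
At a general point the two forms on the right correspond to decomposable
bivectors, spanning the planes $\ker dx$ and $\ker d(x\circ\iota)$. These
planes meet only in $0$, so $\mu\neq0$.

We claim that $\mu$ is holomorphic also at the fixed points of $\iota$.
Near such a point put $\theta:=x^*\omega$, where $\omega$ is a local
generator of $K_{X_1}$. Since $\theta$ is decomposable,
$\theta\cdot\theta=\iota^*\theta\cdot\iota^*\theta=0$. Hence
$$2\,\theta\cdot\iota^*\theta=
(\theta+\iota^*\theta)\cdot(\theta+\iota^*\theta).$$
The trace $\theta+\iota^*\theta$ is the pull-back of a holomorphic form
on $\cE$, and the claim follows.

Restrict $\mu$ to a general fibre $Y$ of $\cY\to B$, and let
$E=\rho(Y)$. The bundle $\Omega_\cE|_E$ is an extension of $K_E$ by a
trivial bundle. So $\cF|_E$ has a filtration whose quotients are line
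bundles of degree $\le0$. It follows that $\deg x^*K_{X_1}|_Y\le0$. This
is impossible, because the curves $x(Y)$ cover a dense subset of $X_1$
and $K_{X_1}$ is big.
\end{proof}

\noindent{\it Proof of Theorem \ref{lang} for $n=3$.}
We use two known facts about the smooth threefold $X$. For general $\Pi$
one has $\dim Z_k(\Pi)\le4-k$, by Mather's theorem \cite{ma,ao}. All the
symmetric products $X(k)$ are of general type, by a theorem of Arapura
and Archava \cite{aa}.

Suppose that the statement fails. By \ref{lift} and \ref{cover} there are
$k\ge2$, $e\ge1$ and a closed subvariety $\cW\subseteq X^k\times G$ which
dominates $G$, is covered by $e$-dimensional members of $\cC_0$, and
satisfies $\xi\in Z_k(\Pi)$ at its general point. Thus
$\dim\cW\ge\gamma+e$, and $(k,e)$ is one of $(2,1)$, $(2,2)$, $(3,1)$.
Let $W$ be the image of $\cW$ in $X^k$.

Assume first that $W$ meets $U_k$. Then $\dim W\ge4(k-1)+e$ by
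(\ref{fibre}). For $(k,e)=(2,1)$ this contradicts Lemma \ref{double}. In
the other two cases $W=X^k$. Then $X(k)$ is covered by subvarieties which
are not of general type, although it is itself of general type. This is
impossible.

It remains to treat the case where $(k,e)=(3,1)$ and a general
$\xi\in W$ consists of three distinct collinear points. Let
$W^0\subseteq W$ be the open set of such triples. The centres which meet
a given line form an irreducible subvariety of codimension $4$ in $G$. So
the closure of
$$\{(\xi,\Pi)\in W^0\times G:\ \Pi\cap\langle\xi\rangle\ne\emptyset\}$$
is irreducible, of dimension $\dim W+\gamma-4$. It contains $\cW$, hence
dominates $G$, and by Mather's bound its dimension is at most $\gamma+1$.
Therefore it equals $\cW$, and $\dim W=5$.

The centres through a given point form an irreducible subvariety of
codimension $5$ in $G$. So
$$\cD:=\{(\xi,\Pi)\in W^0\times G:\ x_3\in\Pi\}$$
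is a subvariety of codimension one in $\cW$. It dominates $W$, but not
$G$. By Lemma \ref{div} it is $\cC_1$-covered. At its general point $\Pi$
is a general centre through $x_3$, so that $\Pi\cap X=\{x_3\}$. Hence
$x_3$ is constant along the covering curves through such points. It
follows that the image of $W$ under $(x_1,x_2):W\to X^2$ is
$\cC_1$-covered. As $X$ contains no line, this image has dimension $5$.
This contradicts Lemma \ref{double}. \qed

\medskip
\noindent{\it Proof of Corollary \ref{three}.}
The two results we use are the following. A compact hyperbolic K\"ahler
manifold has ample canonical bundle (\cite{oai}; see also \cite{qt}).
Every entire curve in a smooth projective surface of general type lies in
a rational or elliptic curve \cite[Thm. 1.1]{surf}.

By the first one, $X$ is of general type. So are its curves. So are its
surfaces, since a projective surface which is not of general type is
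covered by curves of geometric genus at most $1$ (by the classification
of surfaces and \cite{mm}). Thus $X$ is Lang hyperbolic, and by Theorem
\ref{lang} so is a very general $X'$.

Let $Y$ be the Zariski closure of an entire curve in such an $X'$. As $Y$
is of general type, it is not a curve, and by the second result it is not
a surface. If $Y=X'$, the entire curve lifts through the finite
birational morphism $X\to X'$, which contradicts the hyperbolicity of
$X$. \qed

\end{document}
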